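# REGULATORS OF FLAT BUNDLES ARE TORSION: A PROOF WITHOUT HARMONIC METRICS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [17] Reznikov proved the following conjecture of Bloch, having settled the case of rank two in [18]. We give a simpler proof, in which no nonlinear differential equation is solved. All manifolds below are connected.

**1.1 Theorem (the Bloch conjecture).** *Let $X$ be a smooth complex projective variety, and let $E_\rho$ be the flat bundle of a representation $\rho:\pi_1(X)\to SL_n(\mathbb C)$. Then the Chern class $c_i(E_\rho)\in H^{2i}_{\mathcal D}(X,\mathbb Z(i))$ is torsion for every $i\ge2$.*

**1.2** The earlier proofs known to us all rest on an existence theorem in nonlinear analysis. The first proof in [17] reduces to semisimple representations, takes the harmonic metric of Donaldson [8] and Corlette [7], and applies Sampson's theorem [19]. The second deforms $\rho$ to a variation of Hodge structure, following Simpson [20]. Korman's short argument [14] starts from the nonabelian Hodge theorem, and the extensions to open varieties by Iyer and Simpson [13] use Mochizuki's version of it. See [23] for an exposition.

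**1.3** As in [17], Theorem 1.1 is deduced from a statement about homology. Let $\mathcal O_S$ be the ring of $S$-integers of a number field $F$, and put $SL=\bigcup_n SL_n$. Classifying spaces are always those of discrete groups, and $\hat\rho$ denotes the classifying map of $\rho$.

**Main Theorem.** *Let $X$ be a compact Kähler manifold and let $\rho:\pi_1(X)\to SL_n(\mathcal O_S)$ be a representation. Then $\hat\rho_*:H_m(X,\mathbb Z)\to H_m(BSL(\mathcal O_S),\mathbb Z)$ has torsion image for every $m>0$.*

The target is the stable group, as it is in the proof given in [17, 2.2]. The statement in [17] has $SL_n$ in the target. In Section 5 we prove that version after enlarging the ring, and show that without the enlargement it is false.

**1.4** Everything depends on the vanishing of the volume regulators, whose definition is recalled in 2.1.

**Theorem.** *Let $X$ be a compact Kähler manifold and let $\rho:\pi_1(X)\to SL_n(\mathbb C)$ be any representation. Then $Vol_{2j-1}(\rho)=0$ for all $j\ge2$.*

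The class $Vol_{2j-1}(\rho)$ can be computed with any Hermitian metric, so it is enough to find metrics for which the representing form is small. We take a smooth near-minimizer of an explicit functional and test it against one variation, found by solving a linear equation. All the estimates come from the maximum principle and from one Weitzenböck formula, applied to three different forms.

The complete argument occupies Sections 3 and 4. Its only analytic inputs are the invertibility of a positive linear elliptic operator and the size of the scalar Green function. It uses no flow, no continuity method, no limiting metric and no reduction to the semisimple case.

The debts to earlier work are as follows.

- The reduction in Section 2 is Reznikov's, and it still uses Borel's theorem on arithmetic groups. The trace argument in 4.2 is also his, in the form given by Korman.
- Formula (3) is the Bochner formula used by Eells and Sampson [10].
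- Lemma 3.4 is the inequality of Siu [21] and Sampson [19]. Deriving it by means of a parallel tensor is in the spirit of [15].
- The conclusion of Proposition 4.1 can also be obtained from the nonlinear heat flow [7], [24]. Working with near-minimizers is an idea familiar from Ekeland [11].

What we believe to be new is the linear proof of Proposition 4.1, and its use in place of the existence theorem for harmonic metrics.

## 2. Proof of the Main Theorem

In this section we deduce the Main Theorem and Theorem 1.1 from Theorem 1.4.

**2.1** The group $SL_n(\mathbb C)$ acts on the contractible space of positive definite Hermitian matrices $h$. For odd $m$ the form $\operatorname{tr}(h^{-1}dh)^m$ is closed, invariant, and compatible with increasing $n$. It therefore defines a class
$$Vol_m\in H^m(BSL(\mathbb C),\mathbb C).$$
This is the Borel regulator class, up to a nonzero constant which will play no role. Put $Vol_m(\rho)=\hat\rho^*Vol_m$.

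A Hermitian metric on $E_\rho$ is an equivariant map from the universal cover of $X$ to the space of matrices $h$. Hence, for *every* such metric, $Vol_m(\rho)$ is represented by $\operatorname{tr}(h^{-1}dh)^m$, computed in local flat frames.

**2.2** We use the following result.

**Theorem (Borel [4]).** *The algebra $H^*(BSL(\mathcal O_S),\mathbb C)$ is generated by the classes $\sigma^*Vol_{2j-1}$, where $j\ge2$ and $\sigma$ runs through the embeddings $F\to\mathbb C$.*

The usual statement concerns $\mathcal O_F$, and inverting $S$ changes nothing. Indeed, the spaces $BSL(\mathcal O_F)^+$ and $BSL(\mathcal O_S)^+$ are simply connected [2]. The map between them is an isomorphism on rational homotopy groups, by Quillen's localization sequence and the finiteness of the higher $K$-groups of finite fields [16].

Let $X$ and $\rho$ be as in the Main Theorem. By Theorem 1.4, each generator pulls back to $Vol_{2j-1}(\sigma\circ\rho)=0$. So $\hat\rho^*$ vanishes in positive degrees. Equivalently, for $m>0$, every homomorphism $H_m(BSL(\mathcal O_S),\mathbb Z)\to\mathbb C$ kills the image of $\hat\rho_*$. That image is therefore torsion, which proves the Main Theorem. ∎

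**2.3** For Theorem 1.1 we need two standard properties of the universal Cheeger–Simons classes $\hat c_i\in H^{2i-1}(BSL(\mathbb C),\mathbb C/\mathbb Z(i))$.

(a) If $X$ is smooth and projective, the natural map $H^{2i-1}(X,\mathbb C/\mathbb Z(i))\to H^{2i}_{\mathcal D}(X,\mathbb Z(i))$ sends $\hat\rho^*\hat c_i$ to $c_i(E_\rho)$. See [3], [22] and [9, Theorem 1].

(b) If $i\ge2$, the class $\hat\rho^*\hat c_i$ is constant along smooth paths of representations. This follows from the variation formula [6, Proposition 2.9], in which the curvature occurs as a factor $i-1$ times.

The representations of $\pi_1(X)$ in $SL_n(\mathbb C)$ form an affine variety defined over $\mathbb Q$. An irreducible component through $\rho$ is defined over $\overline{\mathbb Q}$, so it contains a $\overline{\mathbb Q}$-point. Join this point to $\rho$ by an irreducible curve. The normalization of the curve is a connected Riemann surface, so the two representations are joined by a smooth path. By (b), and since $\pi_1(X)$ is finitely generated, we may assume that $\rho$ takes values in some $SL_n(\mathcal O_S)$.

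Now regard $\hat\rho^*\hat c_i$ as an element of
$$H^{2i-1}(X,\mathbb C/\mathbb Z(i))=\operatorname{Hom}\big(H_{2i-1}(X,\mathbb Z),\,\mathbb C/\mathbb Z(i)\big).$$
It factors through the image of $H_{2i-1}(X,\mathbb Z)$ in $H_{2i-1}(BSL(\mathcal O_S),\mathbb Z)$. This image is finitely generated, and it is torsion by the Main Theorem, so it is finite. Thus $\hat\rho^*\hat c_i$ is torsion, and Theorem 1.1 follows from (a). ∎

## 3. Flat Connections and the Weitzenböck Formula

**3.1** Let $X$ be a compact Riemannian manifold of dimension $N\ge2$. Let $E$ be a complex vector bundle on $X$ with a fixed Hermitian metric, and let $\mathfrak p$ be the real bundle of its Hermitian endomorphisms.

We give $\operatorname{End}E$ the inner product $\langle a,b\rangle=\operatorname{Re}\operatorname{tr}(ab^*)$. Pointwise norms are written $|\cdot|$, the $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and the supremum norm is $\|\cdot\|_\infty$. Indices refer to an orthonormal frame of $TX$. For a 2-form, $|\beta|^2=\sum_{i<j}|\beta_{ij}|^2$. For an $\operatorname{End}E$-valued 1-form we write $\phi^2=\phi\wedge\phi$, so that $(\phi^2)_{ij}=[\phi_i,\phi_j]$. Finally, $\Delta=\operatorname{div}\operatorname{grad}$.

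A flat connection on $E$ decomposes uniquely as $\nabla=D+\psi$, with $D$ unitary and $\psi\in\Omega^1(\mathfrak p)$. In a flat frame $\psi=-\frac12h^{-1}dh$, where $h$ is the matrix of the metric. So by 2.1, if $\nabla$ has monodromy $\rho$,
$$Vol_m(\rho)=(-2)^m\,[\operatorname{tr}\psi^m].\tag{1}$$
The Hermitian and skew-Hermitian parts of the equation $\nabla^2=0$ are
$$D\psi=0,\qquad D^2=-\psi^2.\tag{2}$$

Let $D_i$ be the covariant derivative defined by $D$ and the Levi-Civita connection. Thus $(D\phi)_{ij}=D_i\phi_j-D_j\phi_i$ and $D^*\phi=-\sum_iD_i\phi_i$. The *tension* of $\nabla$ is
$$\tau=D^*\psi.$$
The metric is called harmonic when $\tau=0$.

**3.2 Lemma.** *For $\phi\in\Omega^1(\mathfrak p)$ put*
$$Q(\phi)=\sum_{i,j}\operatorname{Ric}_{ij}\langle\phi_i,\phi_j\rangle+2\langle\psi^2,\phi^2\rangle .$$
*There is a vector field $Y$ with $|Y|\le2|\phi|\,(|D\phi|+|D^*\phi|)$ such that*
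$$\tfrac12\Delta|\phi|^2+\operatorname{div}Y=\sum_{i,j}|D_i\phi_j|^2+Q(\phi)-|D\phi|^2-|D^*\phi|^2.\tag{3}$$

*Proof.* Commuting two derivatives and using (2) gives
$$\big((DD^*+D^*D)\phi\big)_j=\sum_i\Big(-D_iD_i\phi_j+\operatorname{Ric}_{ij}\phi_i-\big[[\psi_i,\psi_j],\phi_i\big]\Big).$$
Pair this with $\phi_j$ and sum over $j$. By the Leibniz rule, the left side becomes $|D\phi|^2+|D^*\phi|^2+\operatorname{div}Y$, where
$$Y_i=\langle D^*\phi,\phi_i\rangle-\sum_j\langle(D\phi)_{ij},\phi_j\rangle.$$
The first term on the right becomes $\sum|D_i\phi_j|^2-\frac12\Delta|\phi|^2$. The last becomes
$$-\sum_{i,j}\operatorname{tr}\big([\psi_i,\psi_j][\phi_i,\phi_j]\big)=2\langle\psi^2,\phi^2\rangle,$$
because $[\phi_i,\phi_j]$ is skew-Hermitian. ∎

**3.3 Lemma.** *Suppose that $Q(\phi)\ge-K|\phi|^2$ everywhere, with $K\ge0$. Then*
$$\|\phi\|_\infty\le C\big(\|\phi\|+\|D\phi\|_\infty+\|D^*\phi\|_\infty\big),$$
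*where $C$ depends only on $X$ and $K$.*

*Proof.* The Laplacian of $X$ has a Green function $G\ge0$ such that
$$f(x)=\frac1{\operatorname{vol}X}\int f-\int G(x,\cdot)\,\Delta f$$
for smooth $f$, and both $G$ and $|d_yG|$ are $O(\operatorname{dist}(x,y)^{1-N})$ [1, Theorem 4.13].

Put $M=\|\phi\|_\infty$ and $B=\|D\phi\|_\infty+\|D^*\phi\|_\infty$. By (3),
$$-\tfrac12\Delta|\phi|^2\le\operatorname{div}Y+K|\phi|^2+B^2,\qquad |Y|\le2BM.$$
Apply Green's formula to $|\phi|^2$ at a maximum point $x$, and integrate the term $\operatorname{div}Y$ by parts. This gives
$$M^2\le C\big(\|\phi\|^2+BM+B^2\big)+2K\int G(x,\cdot)\,|\phi|^2 .$$
Choose $r$, depending only on $X$ and $K$, so that $2K\int G(x,\cdot)\le\frac12$ over the ball of radius $r$ about $x$. Outside that ball $G$ is bounded. So the last term is at most $\frac12M^2+C\|\phi\|^2$, and the lemma follows. ∎

The next lemma is the only place where the Kähler condition enters.

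**3.4 Lemma.** *Let $X$ be Kähler, and let $\theta$ and $\eta$ be the $(1,0)$ and $(0,1)$ parts of $\psi$. Then*
$$4\|\theta^2\|^2+4\|\eta^2\|^2\le\|\tau\|^2.$$

*Proof.* Let $J$ be the complex structure, and put $\phi=\psi\circ J=\sqrt{-1}\,(\theta-\eta)\in\Omega^1(\mathfrak p)$. The tensor $J$ is parallel and orthogonal, and it preserves the Ricci tensor. So $\phi$ and $\psi$ have the same term $\sum|D_i(\cdot)_j|^2$ and the same Ricci term in (3). Also $|\phi^2|=|\psi^2|$.

Integrate (3) for $\phi$ and for $\psi$, and subtract. Since $D\psi=0$, we get
$$\|D\phi\|^2+\|D^*\phi\|^2-\|\tau\|^2=2(\psi^2,\phi^2)-2\|\psi^2\|^2=-\|\psi^2-\phi^2\|^2 .$$
Hence $\|\psi^2-\phi^2\|\le\|\tau\|$. Finally $\psi^2-\phi^2=2\theta^2+2\eta^2$, and forms of different types are orthogonal. ∎

## 4. Vanishing of the Volume Regulators

Keep the setting of 3.1 and fix a flat connection $\nabla_0$. Let $\mathcal C$ be the set of connections $g^{-1}\circ\nabla_0\circ g$, where $g$ is a smooth automorphism of $E$. All of them are flat and have the same monodromy up to conjugation.

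**4.1 Proposition.** *There is a sequence in $\mathcal C$ along which $\|\psi\|_\infty$ is bounded and $\|\tau\|\to0$.*

*Proof.* Define
$$\Phi(\nabla)=\|\psi\|^2+\|\tau\|^2+\|\tau\|_\infty,\qquad \Phi_0=\inf_{\mathcal C}\Phi .$$
We show that every minimizing sequence has the required properties.

Let $\nabla\in\mathcal C$ satisfy $\Phi(\nabla)\le\Phi_0+1$. Below, "bounded" and $O(\cdot)$ refer to pointwise bounds that are uniform in all such $\nabla$ and in $t\in[0,1]$. In particular $\tau$ is bounded.

*Step 1: $\psi$ is bounded.* We have $D\psi=0$ and $D^*\psi=\tau$, and $\|\psi\|^2\le\Phi_0+1$. The term $2|\psi^2|^2$ of $Q(\psi)$ is nonnegative. So Lemma 3.3 applies with a constant $K$ depending only on the Ricci curvature.

*Step 2: the direction of variation.* On sections of $\mathfrak p$ consider the linear elliptic operator
$$Ls=D^*Ds+\sum_i[\psi_i,[\psi_i,s]].$$
Each $\operatorname{ad}\psi_i$ is self-adjoint, so $L$ is self-adjoint and nonnegative. Hence there is a smooth section $s$ of $\mathfrak p$ with
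$$Ls+s=-\tau.\tag{4}$$
It satisfies
$$\tfrac12\Delta|s|^2=|Ds|^2+|[\psi,s]|^2+|s|^2+\langle\tau,s\rangle .$$
At a maximum of $|s|$ the left side is nonpositive, and therefore
$$\|s\|_\infty\le\|\tau\|_\infty.\tag{5}$$

Next, $D(Ds)=-[\psi^2,s]$ is bounded, and $D^*(Ds)$ is bounded by (4). Hence $\|Ds\|^2=(D^*Ds,s)$ is bounded as well. By Step 1, $Q(Ds)\ge-K|Ds|^2$ with a uniform $K$. So Lemma 3.3 shows that $Ds$ is bounded.

*Step 3: a uniform Taylor expansion.* Put
$$\nabla(t)=e^{-ts}\circ\nabla\circ e^{ts}\in\mathcal C,$$
with $s$ fixed. In this step $D$, $\psi$ and $\tau$ belong to $\nabla(t)$, and a dot denotes $d/dt$. The derivative of $\nabla(t)$ is $a+b$, where $a=Ds$ is Hermitian and $b=[\psi,s]$ is skew-Hermitian. Thus
$$\dot\psi=a,\qquad\dot D=b,\qquad\dot a=[b,s],\qquad\dot b=[a,s].$$
The last two equations are a linear system with bounded coefficients and bounded initial values. So $a$, $b$ and $\ddot\psi=\dot a$ are bounded.

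For a form $\phi$ depending on $t$ we have $\frac d{dt}D^*\phi=D^*\dot\phi-\sum[b_i,\phi_i]$. It follows that
$$\dot\tau=D^*a+\sum_i[\psi_i,b_i],\qquad
\ddot\tau=D^*[b,s]+2\sum_i[a_i,b_i]+\sum_i[\psi_i,[a_i,s]].$$
The Leibniz rule gives
$$D^*[b,s]=[[\tau,s],s]-\sum_i[[\psi_i,a_i],s]+\sum_i[a_i,b_i].$$
Substituting this and using the Jacobi identity, we obtain
$$\ddot\tau=[[\tau,s],s]+4\sum_i[a_i,b_i].$$
This is a linear ordinary differential equation for $\tau$, with bounded coefficients and bounded inhomogeneous term. Its initial values $\tau(0)$ and $\dot\tau(0)=Ls=-\tau(0)-s$ are bounded. So $\tau$ and $\ddot\tau$ are bounded.

From now on, symbols without an argument again refer to $t=0$. Taylor's formula gives
$$\psi(t)=\psi+t\,Ds+O(t^2),\qquad\tau(t)=(1-t)\tau-ts+O(t^2).\tag{6}$$

*Step 4: the decrease of $\Phi$.* By (5), (6) and the identity $(\psi,Ds)=(\tau,s)$,
$$\begin{aligned}
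\|\psi(t)\|^2&=\|\psi\|^2+2t(\tau,s)+O(t^2),\\
\|\tau(t)\|^2&=\|\tau\|^2-2t\|\tau\|^2-2t(\tau,s)+O(t^2),\\
\|\tau(t)\|_\infty&\le\|\tau\|_\infty+O(t^2).
\end{aligned}$$
On adding, the terms $(\tau,s)$ cancel, and we find
$$\Phi_0\le\Phi(\nabla(t))\le\Phi(\nabla)-2t\|\tau\|^2+Ct^2$$
with a uniform constant $C$. Given $0<t\le1$, any $\nabla$ with $\Phi(\nabla)\le\Phi_0+t^2$ therefore satisfies $2\|\tau\|^2\le(C+1)t$. Together with Step 1, this proves the proposition. ∎

**4.2** *Proof of Theorem 1.4.* Take $E=E_\rho$ with its flat connection $\nabla_0$ and any Hermitian metric. Put $m=2j-1\ge3$.

Expand $\operatorname{tr}\psi^m=\operatorname{tr}(\theta+\eta)^m$ as a sum of traces of words of length $m$ in $\theta$ and $\eta$. The trace of a word is unchanged by cyclic permutations. A cyclic word of odd length at least three in two letters has two equal neighbours. So each word can be rotated to begin with $\theta^2$ or $\eta^2$, and
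$$|\operatorname{tr}\psi^m|\le C\,\big(|\theta^2|+|\eta^2|\big)\,|\psi|^{m-2}.$$

Let $\alpha$ be a closed form of complementary degree. By Lemma 3.4 and the Cauchy–Schwarz inequality, every $\nabla\in\mathcal C$ satisfies
$$\Big|\int_X\operatorname{tr}\psi^m\wedge\alpha\Big|\le C_\alpha\,\|\psi\|_\infty^{m-2}\,\|\tau\|,$$
with $C_\alpha$ independent of $\nabla$. By (1), the left side does not depend on $\nabla\in\mathcal C$. By Proposition 4.1, the right side can be made arbitrarily small. So the integral is zero for every $\alpha$, and Poincaré duality gives $Vol_m(\rho)=0$. ∎

This completes the proofs of Theorem 1.4, the Main Theorem and Theorem 1.1.

## 5. Representations in a Fixed Dimension

**5.1** This section is not needed for the results above. It treats the Main Theorem with $SL_n$ in the target. As in [17], we first enlarge $F$ so that it has no real embedding.

**Corollary.** *Let $X$ and $\rho$ be as in the Main Theorem, with $F$ totally imaginary. There is a finite set $S'\supset S$ such that the image of $H_m(X,\mathbb Z)$ in $H_m(BSL_n(\mathcal O_{S'}),\mathbb Z)$ is torsion for every $m>0$.*

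*Proof.* Borel and Yang [5] proved that the real cohomology of the discrete group $SL_n(F)$ is the continuous cohomology of $SL_n(F\otimes_{\mathbb Q}\mathbb R)$. For totally imaginary $F$, this says that $H^*(BSL_n(F),\mathbb C)$ is generated by the classes $\sigma^*Vol_{2j-1}$ with $2\le j\le n$.

The argument of 2.2 now shows that the image of $H_m(X,\mathbb Z)$ in $H_m(BSL_n(F),\mathbb Z)$ is torsion. The group $H_*(X,\mathbb Z)$ is finitely generated, and homology commutes with direct limits. So the same holds over some $\mathcal O_{S'}$. ∎

**5.2 Example.** If neither $n$ nor the ring may be enlarged, the conclusion can fail. Let $F$ be a totally real cubic field and let $X$ be a complex torus of dimension two. Let $\rho$ map $\pi_1(X)=\mathbb Z^4$ onto the group $\mathcal O_F\cong\mathbb Z^3$ of unipotent upper triangular matrices in $SL_2(\mathcal O_F)$.

Hecke's Eisenstein series $f$ of parallel weight two for $SL_2(\mathcal O_F)$ is holomorphic and has nonzero constant term at infinity [12, Chapter I]. The form $f\,dz_1\wedge dz_2\wedge dz_3$ on the product of three upper half planes is closed and invariant. It therefore defines a class in $H^3(BSL_2(\mathcal O_F),\mathbb C)$.

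The value of this class on the generator of $H_3(B\mathcal O_F,\mathbb Z)$ is, up to sign, the constant term of $f$ times the covolume of $\mathcal O_F$ in $\mathbb R^3$. This is not zero. The generator comes from $H_3(X,\mathbb Z)$, because the surjection $\mathbb Z^4\to\mathbb Z^3$ splits. So the image of $H_3(X,\mathbb Z)$ in $H_3(BSL_2(\mathcal O_F),\mathbb Z)$ is not torsion.
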